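\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kf}{k_{\rm F}}
\newcommand{\Ef}{E_{\rm F}}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\fp}{f_{\rm p}}
\newcommand{\fh}{f_{\rm h}}

\title{Complex energy of a moving Fermi polaron:\\ Explicit results to third order in the interaction strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an impurity of mass $M$ and wave vector $\KK$ in a three-dimensional ideal Fermi gas of particles of mass $m$. Its complex energy is known explicitly to second order in the scattering length $a$. We obtain the complete third-order term as one-dimensional integrals of elementary functions, for any momentum, mass ratio and Feshbach length. The decay rate follows in closed form for $K<\kf\min(1,M/m)$, and for all $K$ when $M=m$ on a broad resonance. For $M=m$ the third order is more singular than the second: at $K=\kf$ the group velocity diverges logarithmically and the decay rate has a kink. The cause is impurity-hole rescattering, which is absent from the self-consistent regularization proposed earlier. The sum of the impurity-hole ladder obeys a scaling law for $|K-\kf|\sim\kf^2|a|$ and has a finite inverse effective mass at $K=\kf$, with a correction in $(\kf a)^2\ln|\kf a|$.
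\end{abstract}

\section{Introduction}
The energy and the linewidth of a Fermi polaron can now be measured as functions of its momentum, by accelerating potassium impurities in a lithium Fermi sea \cite{Hennebichler}. At non-zero momentum, calculations mostly use the $T$-matrix approximation \cite{Hennebichler} or a truncated renormalization group flow \cite{Milczewski}. The recent high-order diagrammatic results of \cite{Ramos} concern a polaron at rest.

The expansion in powers of $\kf a$, with $\kf$ the Fermi wave number, provides exact coefficients to which such methods can be compared. Bishop went beyond second order for an impurity at rest \cite{Bishop}. For a moving impurity, Trefzger and Castin obtained the second-order complex energy \cite{TC1}, and then the second-order self-energy \cite{TC2}. They left the third order as a multiple integral over three wave vectors. For the related problem of an unpolarized gas with equal masses, Kaiser reduced the particle-particle and hole-hole ladders to double integrals \cite{Kaiser}. To our knowledge, the full third-order term of the moving polaron has not been evaluated analytically.

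Here we evaluate it, by showing that its integrand has an elementary primitive that depends neither on the momentum nor on the mass ratio. The result also bears on a question raised in \cite{TC1} and treated heuristically in \cite{TC2}: what cuts off the divergence of the second-order inverse effective mass at $K=\kf$ for equal masses? The derivations are given in three appendices.

\section{The model}
The fermions are in a single spin state, at zero temperature, with density $\rho=\kf^3/(6\pi^2)$ and Fermi energy $\Ef$. Each of them has a zero-range interaction with the impurity, of coupling constant $g=2\pi\hbar^2a(m+M)/(mM)<0$. We express wave vectors in units of $\kf$ and set
\begin{equation}
r=\frac Mm,\qquad \ka=\frac K{\kf},\qquad \la=\frac{\rho g}{\Ef}=\frac{2(1+r)}{3\pi r}\,\kf a .
\end{equation}
The complex energy, counted from that of the Fermi sea, has the perturbative expansion
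\begin{equation}\label{series}
\Delta E/\Ef=\ka^2/r+\la+\la^2f_2(\ka)+\la^3f_3(\ka)+\dots
\end{equation}
It determines the decay rate $\Gamma=-2\Im\Delta E/\hbar$ and the longitudinal and transverse effective masses, $M/m^*_\parallel=(r/2)\partial_\ka^2\Delta E/\Ef$ and $M/m^*_\perp=(r/2\ka)\partial_\ka\Delta E/\Ef$.

Our starting point is Eqs.~(10) and (31) of \cite{TC1}. With the energy denominator
$F=[(\KK+\qq-\kk)^2-\KK^2]/r+k^2-q^2-i0$, define
\begin{equation}\label{TU}
T(\qq)=\frac3{4\pi}\int d^3k\left[\frac{r}{(1+r)k^2}-\frac{\theta(k-1)}F\right],\qquad
U(\kk)=\frac3{4\pi}\int_{q<1}\frac{d^3q}F ,
\end{equation}
where $\theta$ is the step function. Then $f_2=\frac3{4\pi}\int_{q<1}T\,d^3q$ and
\begin{equation}\label{start}
f_3=\fp+\fh,\qquad \fp=\frac3{4\pi}\int_{q<1}T^2\,d^3q,\qquad \fh=-\frac3{4\pi}\int_{k>1}U^2\,d^3k .
\end{equation}
In $\fp$ the impurity rescatters on the fermion that it has excited. In $\fh$ it rescatters on the hole.

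\section{Results}
With the principal branch of the logarithm, we introduce the odd functions
\begin{equation}
L_+(z)=\ln\frac{1+z}{1-z},\qquad L_-(z)=\ln\frac{z+1}{z-1},\qquad h_\pm(z)=2z+(1-z^2)L_\pm(z).
\end{equation}
Writing $X=1-x^2$ and $Y=1-y^2$, we define two differential forms in the $(x,y)$ plane:
\begin{align}
\Omega_\pm&=\frac{XY\,[L_\pm(x)-L_\pm(y)]^2}{3(x-y)}\,(Y\,dx-X\,dy)-\psi_\pm(x,y)\,dx-\psi_\pm(y,x)\,dy,\label{Omega}\\
\psi_\pm(x,y)&=(x+y)^2\Big[2x+2(1-x^2)L_\pm(x)-\tfrac13(x+y)(1-x^2)L_\pm^2(x)\Big].
\end{align}
Our main result, derived in Appendix A, is that for all $\ka>0$
\begin{equation}\label{main}
\boxed{\;\fp=\frac{27r(1+r)}{256\,\ka}\int_{C_+}\Omega_+,\qquad
\fh=-\frac{27r(1-r)}{256\,\ka}\int_{C_-}\Omega_-\;}
\end{equation}
with $r\ne1$ in the second formula. Each path $C_\pm$ has two pieces. The first is straight,
\begin{equation}\label{line}
x=z,\qquad y=\frac{(r\mp1)z-2(\ka+i0)}{r\pm1},
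\end{equation}
with $z$ increasing over $|z|<1$ for $C_+$ and over $|z|>1$ for $C_-$. In the latter case one takes the finite part: the integral is cut at $|z|=Z\to\infty$, and the terms in $Z^3$ and $Z$ are dropped. The second piece is the arc
\begin{equation}\label{arc}
x=\frac{t+s}{1\pm r}+i0,\quad y=\frac{t-s}{1\pm r}+i0,\qquad
s=\sqrt{1+\ka^2+2\ka c},\quad t=\sqrt{r^2+\ka^2\mp2r\ka c},
\end{equation}
with $c$ decreasing from $1$ to $-1$. For $r=1$ the hole term is instead
\begin{equation}\label{fh1}
\fh=-\frac{27}{128\,\ka}\left[2\ka\int_1^\infty h_-^2(y)\,dy+\int_{-1}^1n(y)\,h_-^2(y-i0)\,dy\right].
\end{equation}
Here $n=2D\,\theta(y-\sqrt{1-\ka^2})$ for $\ka<1$ and $n=y+D$ for $\ka>1$, with $D=\sqrt{\ka^2-1+y^2}$.

The arcs lie on the conics $t^2\pm rs^2=(1\pm r)(\ka^2\pm r)$, which have rational parametrizations. Every integrand is thus a sum of rational functions multiplied by at most two logarithms of rational functions. Hence $f_3$ reduces to polylogarithms of order at most three \cite{Lewin}. We keep the compact form (\ref{main}) in general, and we complete the integration for the decay rate in two cases (Appendix B). Both involve
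\begin{equation}\label{H}
H_\nu(\ka)=\int_0^\ka\frac{\ln(k^2/|\nu|)}{k^2+\nu}\,dk=\frac2{\sqrt{|\nu|}}\times
\begin{cases}\ln\tau\,\arctan\tau-\mathrm{Ti}_2(\tau),&\nu>0,\\
\chi_2(\tau)-\ln\tau\,\mathrm{artanh}\,\tau,&\nu<0,\end{cases}
\end{equation}
where $\tau=\ka/\sqrt{|\nu|}$, $\chi_2(\tau)=[\mathrm{Li}_2(\tau)-\mathrm{Li}_2(-\tau)]/2$ and $\mathrm{Ti}_2(\tau)=\Im\,\mathrm{Li}_2(i\tau)$.

(i) In the whole low-momentum region $\ka<\min(1,r)$, where $\Im f_2=-3\pi\ka^4/(20r)$ \cite{TC1}, we find
\begin{equation}\label{rate}
\Im f_3=-\frac{9\pi\ka^4}{10(1-r^2)}+\frac{9\pi r}{8\ka}\left[\frac{I_r-I_{-1}}{(1+r)^2}-\frac{I_{-r}-I_{-1}}{(1-r)^2}\right].
\end{equation}
A single function appears, at three values of its index:
\begin{multline}\label{I}
\nu I_\nu=\frac{(\ka^2+\nu)^2}{16}\big[\nu(5+3\nu)-(1+3\nu)\ka^2\big]H_\nu(\ka)
+\frac{11+17\nu}{40}\ka^5+\frac{\nu(19+6\nu)}{18}\ka^3+\frac{\nu^2(5+3\nu)}8\ka\\
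-\frac\ka{48}\big[3(1+3\nu)\ka^4+2\nu(11+3\nu)\ka^2+3\nu^2(5+3\nu)\big]\ln\frac{\ka^2}{|\nu|}.
\end{multline}

(ii) For equal masses we obtain the rate at every momentum. For $\ka<1$,
\begin{multline}\label{below}
\Im f_3=\frac{9\pi}{512\,\ka}\Big\{4(1+\ka^2)^2(2-\ka^2)H_1(\ka)+(1-\ka^2)(\ka^4+10\ka^2+13)H_{-1}(\ka)\\
+\ka(5-8\ka^2-5\ka^4)\ln\ka^2-10\ka^5+\tfrac{76}3\ka^3-10\ka\Big\}.
\end{multline}
For $\ka>1$, with $\eta=(\ka-1)/(\ka+1)$ and Catalan's constant $G=0.91596\ldots$,
\begin{multline}\label{above}
\Im f_3=\frac{9\pi}{128\,\ka}\Big\{(\ka^2+1)^2(\ka^2-2)[H_1(\eta)+2G]-(\ka^2-1)^3\ln^2\eta\\
-2\ka(\ka^2-1)(\ka^2-2)\ln\eta-2\ka^4+2\ka^2+\tfrac43\Big\}.
\end{multline}
Both expressions tend to $3\pi(1-6G)/32$ at $\ka=1$.

We turn to the singularities of $f_3$. The branch points of $\Omega_\pm$ are at $x=\pm1$ and $y=\pm1$. On the arcs they stay at the end points, where $s$ or $t$ vanishes only if $\ka=1$ or $\ka=r$. On the straight pieces, the moving branch points all lie on one side of the path, and they reach an end point for the same two values of $\ka$. So $f_3$ is smooth inside the four regions that the lines $\ka=1$ and $\ka=r$ delimit in \cite{TC1}.

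Where these lines cross, $f_2$ has a logarithmic divergence in its second derivative. For $f_3$ the divergence occurs already in the first derivative:
\begin{equation}\label{sing}
f_3'(\ka)=-\frac{27\pi^2}{128}\ln|1-\ka|+O(1)\qquad(r=1,\ \ka\to1).
\end{equation}
To see this, differentiate Eq.~(\ref{fh1}) and use $h_-^2(y-i0)=-\pi^2+O(y)$ and $\int\partial_\ka n\,dy=-\ln|1-\ka|+O(1)$. The derivative of $\fp$ stays bounded: by Eq.~(\ref{double}) below, $\ka\fp$ is the integral of a fixed bounded function over a domain whose boundary moves at finite speed. Moreover, Eqs.~(\ref{below}) and (\ref{above}) show that the slope of $\Im f_3$ jumps by $27\pi^3/128$ at $\ka=1$.

\section{Physical interpretation}
For $r=1$ the energy denominator factorizes, $F=2(\kk-\qq)\cdot(\kk-\KK)-i0$. The impurity can exchange its momentum with any fermion of the sea at no energy cost. Integrating over the planes orthogonal to $\kk-\KK$ gives
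\begin{equation}\label{U1}
U=\frac{u(y)}s,\qquad u(y)=\frac38h_-(y-i0),\qquad s=|\kk-\KK|,\quad y=\frac{\kk\cdot(\kk-\KK)}s .
\end{equation}
The singularity (\ref{sing}) arises when the point $\kk=\KK$, where $U$ diverges, crosses the Fermi surface.

The hole term thus contributes $27\pi^2\la^3/[256(1-\ka)]$ to $M/m_\parallel^*$ near $\ka=1$. Up to a logarithm, this is as large as the second-order term when $|1-\ka|\sim|\la|$. The self-consistent regularization of \cite{TC2}, presented there as heuristic, uses only the second-order self-energy and does not contain this contribution. Once the mean-field shift is removed, self-consistency displaces the energy denominators by only $O(\la^2)$, so hole rescattering becomes important first.

Each further rescattering on the hole brings a factor $\la U$. From third order on, this ladder sums to
\begin{equation}\label{ladder}
\Sigma_{\rm L}=-\frac3{4\pi}\int_{k>1}d^3k\,\frac{\la^3U^2}{1-\la U}
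\end{equation}
in units of $\Ef$. The same diagrams describe the electron-magnon coupling in itinerant ferromagnets \cite{Hertz}. We add $\Sigma_{\rm L}$ to the second-order energy and let $\la\to0^-$ at fixed $\xi=(\ka-1)/|\la|\neq0,3/4$. Appendix C gives the scaling law
\begin{align}
\frac M{m_\parallel^*}&=1-\la^2\left[\frac98\ln(1-\ka-i0)+\frac{27}{40}(2+\ln2)+\frac{9\pi i}{10}+\frac34S(\xi)\right]+o(\la^2),\label{scaling}\\
S(\xi)&=-\frac{9\pi^2}{64\,\xi}+\int_0^1\frac{u^3(y)\,dy}{[\xi-y\,u(y)]^2},\label{S}
\end{align}
where $u$ is replaced by its complex conjugate if $\xi>0$. As $\xi\to0$, both the pole and the logarithm cancel. From either side the limit is
\begin{equation}\label{massF}
\frac M{m_\parallel^*(\kf)}\simeq1-\frac{2(\kf a)^2}{\pi^2}\left[\ln|\kf a|+\frac{17}{10}-\frac75\ln2+\frac{4\pi i}5\right].
\end{equation}
The ladder is still singular at $\xi=3/4$, that is at $K=\kf(1+\kf|a|/\pi)$. There the collective impurity-hole pole $\la U=1$ enters the integration domain, so that this mode can be emitted. We do not treat the immediate vicinity of that threshold.

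\section{Narrow Feshbach resonance}
For a Feshbach length $R_*$, set $\sigma=3\pi r\kf R_*/[2(1+r)^3]$. In our notation, Eq.~(31) of \cite{TC1} replaces $T$ by $T-\sigma|\KK-r\qq|^2$ in Eq.~(\ref{start}) and adds $-r(1+r)\sigma$. Expanding the square turns $f_3$ into
\begin{equation}
\tilde f_3=f_3-2\sigma f_*+\sigma^2\left(\ka^4+2r^2\ka^2+\tfrac37r^4\right)-r(1+r)\sigma,
\end{equation}
where $f_*=\frac3{4\pi}\int_{q<1}|\KK-r\qq|^2\,T\,d^3q$. By Eqs.~(\ref{TUxy}) and (\ref{jac}) below, the integrand of $f_*$ in the $(x,y)$ plane is proportional to $(x+y)^3[h_+(x)-h_+(y)]$. Stokes' theorem then gives, on the same path as before,
\begin{equation}
f_*=-\frac{9(1+r)^4}{1024\,\ka}\int_{C_+}(x+y)^4\,[h_+(x)\,dx+h_+(y)\,dy].
\end{equation}
For $\ka<\min(1,r)$ the imaginary part comes only from $\Im h_+(x)=\pi X$ on the arc. With the variable $v$ of Appendix B,
\begin{equation}\label{ratenarrow}
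\Im f_*=-\frac{9\pi}{8r\ka}\int_0^\ka v^2(\ka^2-v^2)\,[r^2+r(\ka^2-v^2)+v^2]\,dv
=-\frac{3\pi\ka^4}{140\,r}\big[7r^2+(4r+3)\ka^2\big].
\end{equation}

\section{Validity conditions}
Our expressions for $f_3$ and $\tilde f_3$ are exact coefficients of the perturbation series. We do not bound its remainder. Truncating it requires the Born conditions of \cite{TC1}, $k_{\rm rel}|a|\ll1$ and $k_{\rm rel}^2|a|R_*\ll1$ for all relative wave numbers $k_{\rm rel}$. For the effective mass at $r=1$, it also requires $|1-\ka|\gg|\la|$.

Eqs.~(\ref{scaling})--(\ref{massF}) are derived for the ladder only. We expect them to hold at leading order in the full theory. In the scaling window $s\sim|\la|$, so each rung gives a factor $\la/s=O(1)$. A correction to the impurity propagator or to the impurity-hole vertex gives $\la^2/s=O(\la)$. A rescattering of the emitted fermion either removes the small denominator or costs a further phase-space factor $s^3$. This is a power-counting argument and not a proof.

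Two independent results provide checks. First, $I_\nu\simeq\ka^5[\frac25\ln(|\nu|/\ka^2)+\frac{62}{75}]$ at small $\ka$, so Eq.~(\ref{rate}) gives
\begin{equation}\label{FL}
\lim_{\ka\to0}\frac{\Im f_3}{\Im f_2}=\frac{6r(1-r^2+2r^2\ln r)}{(r^2-1)^2}=\frac83f_2(0),
\end{equation}
with $f_2(0)$ from Eq.~(17) of \cite{TC1}. This agrees with Fermi liquid theory \cite{Bruun}, where the rate is proportional to the square of $\partial\Delta E(0)/\partial\rho=g[1+\frac43\la f_2(0)+\dots]$.

Second, for $\ka=0$ and $r\to\infty$, Eq.~(\ref{TUxy}) becomes $T=\frac34h_+'(q)$ and $U=-\frac34h_-'(k)$. Hence $f_3=\frac{27}{16}(\frac{4\pi^2}{15}-\frac{8\pi^2}{15})=-9\pi^2/20$. This is the coefficient required by Fumi's theorem for a static scatterer \cite{Fumi}, $\Delta E/\Ef=\frac2\pi\int_0^1k\arctan(k\kf a)\,dk$.

\section{Experimental feasibility}
The third order is the first correction to the golden-rule rate $\Gamma^{(2)}$, and it is sizeable at moderate coupling. For $^{40}$K in $^6$Li \cite{Kohstall} we take the parameters used in \cite{TC1}: $r=6.6439$, $\kf R_*=1$ and $\kf a=-0.46$. Eqs.~(\ref{rate}) and (\ref{ratenarrow}) then raise the rate by about $40\%$ as $K\to0$, and by about $50\%$ at $K=\kf$.

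For equal masses on a broad resonance, to this order,
\begin{equation}
\frac\Gamma{\Gamma^{(2)}}=1+\frac4\pi\kf a\quad(K\to0),\qquad
\frac\Gamma{\Gamma^{(2)}}=1+\frac{5(6G-1)}{6\pi}\kf a\quad(K=\kf).
\end{equation}
At $K=\kf$ the hole term, $\Im\fh=-3\pi/8$, makes up $89\%$ of the correction. The $T$-matrix approximation omits this term, so a measurement there would test that approximation. All these values are for zero temperature. Resolving the scaling window would need a momentum spread well below $\kf^2|a|$ and a thermal energy well below $\rho|g|$.

\section{Conclusion}
We have extended the explicit theory of the moving Fermi polaron from second to third order, for all momenta, mass ratios and Feshbach lengths. The general result consists of single integrals of elementary functions. The decay rate has closed forms in the low-momentum region and for equal masses. No new singular line appears, but the singularity at $M=m$, $K=\kf$ becomes stronger. The impurity-hole ladder removes it on the momentum scale $\kf^2|a|$. A proof that this ladder dominates all other diagrams remains open.

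\appendix
\section{Reduction to a single integral}
\paragraph{Inner integrals.}
We need the standard in-medium two-body loop (see e.g.\ \cite{Kaiser}), in the form
\begin{equation}\label{loop}
\int_{k<1}\frac{d^3k}{(\kk-\PP)^2-(p+i0)^2}=\frac\pi{2P}\big[h_-(p+P+i0)-h_-(p-P+i0)\big].
\end{equation}
Indeed, in position space the left side is $(\pi/P)\int_{-1}^1dz\,(1-z^2)\int_0^\infty dR\,\sin(PR)\,e^{i(p+i0-z)R}$, and $h_-(x)=\int_{-1}^1dz\,(1-z^2)/(x-z)$.

For $T$, set $s=|\KK+\qq|$ and $t=|\KK-r\qq|$. Then $F=\frac{1+r}r[(\kk-\PP)^2-p^2]-i0$, with $P=s/(1+r)$ and $p=t/(1+r)$. The subtracted integral over all $\kk$ adds $-2i\pi^2p$ to Eq.~(\ref{loop}). This changes $h_-$ into $h_+$, because $h_+(z)-h_-(z)=i\pi(1-z^2)$ for $\Im z>0$.

For $U$, set $s=|\kk-\KK|$ and $t=|\KK-r\kk|$. Then $F=\frac{1-r}r[(\qq-\PP)^2-p^2]-i0$, with $P=s/|1-r|$ and $p=t/|1-r|$. If $r>1$ we use the complex conjugate of Eq.~(\ref{loop}) and the oddness of $h_-$. In all cases,
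\begin{equation}\label{TUxy}
T=\frac{3r}{8s}W_+,\quad U=\frac{3r}{8s}W_-,\qquad W_\pm=h_\pm(x+i0)-h_\pm(y+i0),\qquad x=\frac{t+s}{1\pm r},\quad y=\frac{t-s}{1\pm r}.
\end{equation}

\paragraph{Change of variables.}
Let $z$ and $\varrho>0$ be the components of the remaining wave vector along and across $\KK$. From $d(s^2)\wedge d(t^2)=4r\ka(1\pm r)\varrho\,dz\wedge d\varrho$ we get
\begin{equation}\label{jac}
2\pi\varrho\,dz\wedge d\varrho=\frac{\pi(1\pm r)}{r\ka}\,st\,dx\wedge dy .
\end{equation}
Since $t/s=(x+y)/(x-y)$, Eq.~(\ref{start}) becomes
\begin{equation}\label{double}
\ka f_{\rm p,h}=\pm\frac{27r(1\pm r)}{256}\int_{D_\pm}\frac{x+y}{x-y}\,W_\pm^2\,dx\wedge dy .
\end{equation}
Here $D_+$ and $D_-$ are the oriented images of the inside and the outside of the unit half-disk in the half-plane $(z,\varrho)$.

\paragraph{The primitive.}
We drop the index $\pm$ and write $L_x=L(x)$ and $A=L_x-L_y$. We have $W=2(x-y)+XL_x-YL_y$ and
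$(XL_x-YL_y)^2=XYA^2+(X-Y)(XL_x^2-YL_y^2)$. Hence
\begin{equation}\label{split}
\frac{x+y}{x-y}W^2=\frac{x+y}{x-y}XYA^2+\partial_y\psi(x,y)-\partial_x\psi(y,x).
\end{equation}
Since $dA=2\,dx/X-2\,dy/Y$, the first term of Eq.~(\ref{Omega}) equals $BA^2dA/6$, with $B=X^2Y^2/(x-y)$. Its exterior derivative is $-A^2(X\partial_xB+Y\partial_yB)\,dx\wedge dy/(3XY)$. A direct differentiation gives $X\partial_xB+Y\partial_yB=-3(x+y)B$, which reproduces the first term of Eq.~(\ref{split}). The integrand of Eq.~(\ref{double}) is therefore $d\Omega$. The coefficients of $\Omega$ are continuous, also at $x=y$ and where $X$ or $Y$ vanishes, and their derivatives are locally integrable. So Stokes' theorem applies.

\paragraph{The boundary.}
The Fermi surface maps to the arc (\ref{arc}), with $c=z$ for $D_+$ and $c=-z$ for $D_-$. On the axis $\varrho=0$ we have $s=|z\pm\ka|$ and $t=|rz-\ka|$. The form $\Omega$ is invariant under $(x,y)\to(y,x)$ and $(x,y)\to(-x,-y)$, that is under sign changes of $s$ and $t$. We may thus remove the absolute values, and we obtain Eq.~(\ref{line}).

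The side of the cut matters in two cases. For $C_+$ it matters when $y<-1$; this point is the image of $x+i0$, so it lies below the cut. For $C_-$ it matters when $|y|<1$; this point is the image of $y+i0$ multiplied by the sign of $1-r$. Both cases agree with the prescription $\ka+i0$.

Finally, $D_-$ ends in a half-infinite strip. We close it by the segment $y=-Z$, $|x+\frac{r+1}{r-1}Z|\le2\ka/|r-1|$. The coefficients of $\Omega$ are odd under $(x,y)\to(-x,-y)$. The integral over this segment therefore has an odd Laurent expansion, $c_3Z^3+c_1Z+O(1/Z)$. As Eq.~(\ref{double}) converges, the segment cancels the divergent terms of the straight piece and adds no constant. This proves Eq.~(\ref{main}).

\paragraph{Equal masses.}
In the variables of Eq.~(\ref{U1}), $d^3k=2\pi s^2\,ds\,dy/\ka$, and the domain $k>1$ is
\begin{equation}\label{dom}
s>0,\qquad|y-s|<\ka,\qquad(y-s)^2<\ka^2-1+y^2 .
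\end{equation}
The product $s^2U^2$ does not depend on $s$. The allowed interval of $s$ has length $n(y)$ for $|y|<1$. For $y>1$, the lengths at $y$ and $-y$ add up to $2\ka$. This gives Eq.~(\ref{fh1}).

\section{The decay rate}
For $\ka<\min(1,r)$ the integrands are real on the straight pieces. Let $\ell(x)=\ln|(1+x)/(1-x)|$. On the arc of $C_+$, $L_x=\ell(x)+i\pi$ and $L_y$ is real. The symmetry $(x,y)\to(-y,-x)$ brings the arc of $C_-$ to the same form, with $r\to-r$ and $t\to-t$. We treat both arcs together, with $\nu=\pm r$.

The variable $v=t-\nu x$ runs from $-\ka$ to $\ka$ and satisfies
\begin{equation}\label{v}
x^2=1+\frac{\ka^2-v^2}\nu,\qquad x+y=\frac{2(\nu x+v)}{1+\nu},\qquad dx=-\frac{v\,dv}{\nu x}.
\end{equation}
We use it in $\Im\psi(x,y)=\pi(x+y)^2X[2-\frac23(x+y)\ell(x)]$. For the first term of $\Omega$ we use $w=(1+\ka c)/s$. From $(1\pm x)(1\mp y)=2s(w\pm1)/(1+\nu)$, this term equals
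\begin{equation}\label{first}
\frac{8s^3(1-w^2)}{3(1+\nu)^3}\,[\ell(w)+i\pi]^2\,dw,\qquad\text{with}\quad(s-w)^2=\ka^2-1+w^2 .
\end{equation}
The pair $(w,s-w)$ thus describes the curve $(x,v)$ of index $\nu=-1$, in the reverse direction. Keeping the parts even in $v$, we find
\begin{align}
\Im\int_{C_\pm}\Omega_\pm&=-\frac{64\pi\ka^5}{15\nu(1+\nu)^2}+\frac{32\pi(I_\nu-I_{-1})}{3(1+\nu)^3},\label{imarc}\\
I_\nu&=\frac1{\nu^2}\int_0^\ka v^2(\ka^2-v^2)(3\nu^2x^2+v^2)\frac{\ell(x)}x\,dv .\label{Idef}
\end{align}
Inserted in Eq.~(\ref{main}), this is Eq.~(\ref{rate}).

To evaluate $I_\nu$, set $Q=\ka^2+\nu$ and $J_n=\int_0^Vv^{2n}\ell(x)\,dv/x$. For $V=\ka$,
\begin{equation}
\nu^2I_\nu=3\nu Q\ka^2J_1+[(1-3\nu)\ka^2-3\nu Q]J_2-(1-3\nu)J_3 .
\end{equation}
Integrating the derivative of $v^{2n+1}x\ell(x)$ gives the recursion
\begin{equation}\label{rec}
(2n+2)J_{n+1}-(2n+1)QJ_n=2\nu\int_0^V\frac{v^{2n+2}\,dv}{\ka^2-v^2}-\nu V^{2n+1}x\ell(x)\Big|_{v=V}.
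\end{equation}
As $V\to\ka$ the right side tends to $\nu\ka^{2n+1}[\ln(\ka^2/|\nu|)-\sum_{j=0}^n\frac2{2j+1}]$.

It remains to find $J_0$. For $\nu>0$ put $x=\cos\varphi/\cos\varphi_0$, with $\tan\varphi_0=\ka/\sqrt\nu$. Then $dv/x=\sqrt\nu\,d\varphi$ and $\ell(x)=-\ln[\tan\frac{\varphi_0+\varphi}2\tan\frac{\varphi_0-\varphi}2]$, so that $J_0=-\nu H_\nu(\ka)$. Hyperbolic functions give the same result for $\nu<0$. Three steps of the recursion yield Eq.~(\ref{I}).

For $r=1$ and $\ka<1$, $\Im\fp$ is given by Eq.~(\ref{imarc}) with $\nu=1$. In Eq.~(\ref{fh1}) we have $\Im h_-^2(y-i0)=2\pi(1-y^2)h_+(y)$. With $v=D$ this gives
\begin{equation}
\ka\,\Im\fh=-\frac{27\pi}{32}\Big[\tfrac4{15}\ka^5+\ka^4J_1-2\ka^2J_2+J_3\Big]_{\nu=-1}.
\end{equation}
The sum of the two terms is Eq.~(\ref{below}).

For $r=1$ and $\ka>1$, only the odd part of $n(y)$ contributes, and $\ka\,\Im\fh=-3\pi/8$. On the arc of $C_+$, $v$ now runs from $-1$ to $1$ and $w$ from $1$ to $-1$. With $\ell=\ell(\ka)=-\ln\eta$, there are three contributions to $\Im\int\Omega_+$.

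The term in $\psi$ gives $8\pi(\frac15-\frac{\ka^2}3)+\frac{4\pi}3\bar I$, where $\bar I$ is the integral (\ref{Idef}) for $\nu=1$, stopped at $V=1$. The same substitution gives $J_0=H_1(\eta)+2G$, and Eq.~(\ref{rec}) leads to
\begin{equation}
\bar I=\tfrac14Q^2(\ka^2-2)J_0-\tfrac12\ka^3(\ka^2-1)\ell+\tfrac12\ka^4+\tfrac32\ka^2+\tfrac{49}{45}.
\end{equation}
The term (\ref{first}) gives
\begin{equation}
-\frac{2\pi}3\int_{-1}^1[4w^3+3(\ka^2-1)w](1-w^2)\,\ell(w)\,dw=-\frac{2\pi}3\Big(2\ka^2-\frac{34}{45}\Big).
\end{equation}
The straight piece $y=-\ka-i0$ gives
\begin{equation}
\frac{2\pi}3(\ka^2-1)^2\int_{-1}^1\frac{(1-z^2)[\ell(z)+\ell]}{z+\ka}\,dz=\frac{2\pi}3(\ka^2-1)^2\Big[2\ka\ell-\tfrac12(\ka^2-1)\ell^2-2\Big].
\end{equation}
Multiplying their sum by $27/(128\ka)$ and adding $\Im\fh$ yields Eq.~(\ref{above}).

\section{Scaling limit of the ladder}
We have $\ka\Sigma_{\rm L}=-\frac32\la^3\int ds\,dy\,su^2/(s-\la u)$ over the domain (\ref{dom}). Only the boundary depends on $\ka$, so
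\begin{equation}
\partial_\ka(\ka\Sigma_{\rm L})=-\frac32\la^3\left\{\ka\int_{|1-\ka|}^{1+\ka}\frac{u^2(y_s)\,ds}{s-\la u(y_s)}
+\int_{|z|>1}\Big[u^2(z)+\frac{\la u^3(z)}{z-\ka-i0-\la u(z)}\Big]dz\right\},
\end{equation}
with $y_s=(s^2+1-\ka^2)/(2s)$. At fixed $\xi\ne3/4$, the last integral contributes $o(\la^2)$ to $\partial_\ka^2\Sigma_{\rm L}$. So does the part $s>s_0$ of the first integral, if $|\la|\ll s_0\ll|\la|^{1/2}$. For $s<s_0$ we may set $y_s=d/s$, with $d=1-\ka=\la\xi$. If $d>0$, this part of the integral becomes
\begin{equation}
\int_{d/s_0}^1dy\left[\frac{u^2}y+\frac{\la u^3}{d-\la yu}\right].
\end{equation}
One more derivative gives $\partial^2_\ka\Sigma_{\rm L}=-\frac32\la^2S(\xi)+o(\la^2)$, since $u_0=u(0)=3\pi i/8$. The case $d<0$ follows from $u(-y)=-u(y)^*$. On the other hand, Eqs.~(12), (15) and (19) of \cite{TC1} give
\begin{equation}
f_2''=-\tfrac94\ln(1-\ka-i0)-\tfrac{27}{20}(2+\ln2)-\tfrac{9\pi i}5+o(1).
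\end{equation}
Together these two results give Eq.~(\ref{scaling}).

For $\xi\to0^-$ we split the integral in Eq.~(\ref{S}) at $y=\epsilon$, with $|\xi|\ll\epsilon^2\ll1$. Below $\epsilon$ we use $u\simeq u_0+3y/2$, and above it we set $\xi=0$. The two parts are
\begin{equation}
-\frac{u_0^2}\xi-\frac{u_0}\epsilon+\frac32\ln\frac{-\epsilon u_0}\xi
\qquad\text{and}\qquad
\int_\epsilon^1\frac{u\,dy}{y^2}\simeq\frac{u_0}\epsilon-\frac32\ln(2\epsilon)+\frac34-\frac{3\pi i}4 .
\end{equation}
Hence $S=\frac32\ln[3\pi/(16|\xi|)]+\frac34+o(1)$. For $\xi\to0^+$ the same calculation adds $3\pi i/2$, which cancels the jump of the logarithm in Eq.~(\ref{scaling}). With $\la=4\kf a/(3\pi)$ we obtain Eq.~(\ref{massF}).

\end{document}
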